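\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}

\title{An explicit majorant for the error of Fourier sums in $L^p$:\\
short proofs of Masyutin's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masyutin recently estimated the almost everywhere rate of convergence of the
Fourier sums of $f\in L^p(\T)$, $1<p<\infty$, in terms of the best
approximations of $f$. We prove this estimate in a few lines by writing down
the majorant explicitly. The same device gives a short proof of his criterion
for Pringsheim convergence of double Fourier series. We also give an
elementary proof that the estimate is sharp, under weaker hypotheses than
before. The only deep input is the Carleson--Hunt inequality, which the
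original proof also uses and which the estimate itself implies.
\end{abstract}

\section{Statements and earlier work}

Throughout, $1<p<\infty$, and $\T=\mathbb R/2\pi\mathbb Z$ carries Lebesgue
measure. We write $S_nf$ for the $n$th Fourier sum of $f$. We write $E_n(f)$
for the distance in $L^p(\T)$ from $f$ to the trigonometric polynomials of
degree at most $n$. This distance is attained, since these polynomials form a
finite-dimensional space. For a non-decreasing function
$\varphi:[1,\infty)\to(0,\infty)$ put
\[
 \sigma(\varphi)=\sum_{k=1}^\infty\frac1{k\varphi(k)}.
\]
The symbol $c_p$ denotes constants depending only on $p$.

The main theorem of Masyutin's paper \cite{M} is the following.

\begin{theorem}[{\cite[Theorem 1]{M}}]\label{t1}
Let $\sigma(\varphi)<\infty$, and suppose that $f\in L^p(\T)$ is not a
trigonometric polynomial. There is a function $C\ge0$ with
$\|C\|_p^p\le c_p\,\sigma(\varphi)$ such that
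\begin{equation}\label{main}
 |f(x)-S_nf(x)|\le C(x)\,E_n(f)\,
 \varphi\Big(\frac{E_0(f)}{E_n(f)}\Big)^{1/p}
 \qquad(n\ge0,\ x\in\T).
\end{equation}
\end{theorem}

That paper has two further theorems. The first says that \eqref{main} is
sharp. We prove it in the following stronger form.

\begin{theorem}\label{t2}
Let $\sigma(\varphi)=\infty$. Let $(\varepsilon_n)_{n\ge0}$ be a positive
non-increasing sequence tending to zero, with
\begin{equation}\label{slow}
 \sum_{n=0}^\infty\ln^2\frac{\varepsilon_n}{\varepsilon_{n+1}}<\infty .
\end{equation}
There is a real function $F\in L^p(\T)$ such that $E_n(F)\le\varepsilon_n$ for
all $n\ge0$ and, for almost every $x$,
\begin{equation}\label{blow}
 \limsup_{n\to\infty}
 \frac{|F(x)-S_nF(x)|}
 {\varepsilon_n\,\varphi(\varepsilon_0/\varepsilon_n)^{1/p}}=\infty .
\end{equation}
\end{theorem}

In \cite[Theorem 2]{M} it is assumed that $\varphi(t)=o(t^\alpha)$ for every
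$\alpha>0$, and that $n^q\varepsilon_n$ is non-decreasing for some $q>0$. We do
not need the first assumption. The second gives
$0\le\ln(\varepsilon_n/\varepsilon_{n+1})\le q/n$ for $n\ge1$, so it implies
\eqref{slow}.

The last theorem concerns the rectangular sums $S_{n_1,n_2}f$ on $\T^2$. Put
$\omega(f,\delta)=\sup_{|h|\le\delta}\|f(\cdot+h)-f\|_p$.

\begin{theorem}[{\cite[Theorem 3]{M}}]\label{t3}
If $f\in L^p(\T^2)$ and
\begin{equation}\label{dini}
 \sum_{k=2}^\infty\frac{(\ln k)^{p-1}}{k}\,\omega(f,1/k)^p<\infty,
\end{equation}
then $S_{n_1,n_2}f\to f$ almost everywhere as $\min(n_1,n_2)\to\infty$.
\end{theorem}

\paragraph{Earlier work.}
These are $L^p$ analogues of theorems of Oskolkov \cite{O} on continuous
functions, and the proofs in \cite{M} follow his scheme. To my knowledge they
are the only earlier proofs of Masyutin's theorems in full. The case $p=2$ of
Theorem~\ref{t3} goes back to Kaczmarz and Zhizhiashvili; see \cite{M,G2}.
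Goginava \cite{G1,G2} has related criteria in all dimensions for
$1\le p\le2$. The later papers \cite{G3} and \cite{M2} treat BMO and $L^1$
analogues, again by splitting the indices into blocks.

\paragraph{What is new.}
The three proofs and the extra generality of Theorem~\ref{t2} are the
contribution of this note. They compare with \cite{M} as follows.

\begin{enumerate}
\item The original proof of Theorem~\ref{t1} splits the indices into dyadic
level sets of $E_n(f)$. It truncates a maximal quotient, partitions $\T$
according to the block in which the maximum is attained, passes to the limit,
and ends with a condensed form of $\sigma(\varphi)$. We use none of these
steps. We define $C^p$ by one series, whose integral is bounded term by term
by a multiple of $\sigma(\varphi)$. Then \eqref{main} follows from the
inequality $p\sum_{k\le N}k^{p-1}\ge N^p$.

\item The original proof of Theorem~\ref{t3} uses a lemma on moduli of
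continuity of sections, an auxiliary weight, a one-dimensional rate estimate,
an integration by parts, and the Hardy--Littlewood maximal theorem. We replace
these by Minkowski's inequality and one series of the same kind as above.

\item The original proof of sharpness uses the Hardy--Littlewood theorem on
monotone coefficients, a lemma on translates of measurable sets, and
exceptional sets that control the tail of the series. We use none of these. A
difference of two Fourier sums isolates one term of our series exactly, so no
pointwise tail estimate is needed. The terms peak on intervals, which we lay
end to end.
\end{enumerate}

Several ingredients are old. Subtracting a polynomial before applying $S_n$ is
Lebesgue's idea, and it is combined with Hunt's estimates in \cite{O,M}. Moving
the peaks of Dirichlet kernels around the circle is the idea of Luzin's
everywhere divergent power series \cite{L}. Dominating many Dirichlet kernels
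by a single kernel is standard and is used, for example, in \cite{G1}.

\paragraph{The one deep input.}
Put
\[
 S^*g=\sup_{n\ge0}|S_ng|,\qquad Rg=\sup_{n\ge0}|g-S_ng|\le|g|+S^*g.
\]
The Carleson--Hunt inequality \cite{C,H} states that, for $g\in L^p(\T)$,
\begin{equation}\label{CH}
 \|S^*g\|_p\le K_p\|g\|_p,\qquad\text{and hence}\qquad
 \|Rg\|_p\le(1+K_p)\|g\|_p .
\end{equation}
We quote it, as \cite{M} does. Remark~\ref{r1} shows that it cannot be avoided.

\section{Proof of Theorem~\ref{t1}}

By homogeneity we may assume $E_0(f)=1$. For each $k\ge1$ let $T_k$ be a
trigonometric polynomial of least degree with $\|f-T_k\|_p\le1/k$. Define
\begin{equation}\label{C}
 C^p=p\,2^p\sum_{k=1}^\infty\frac{k^{p-1}}{\varphi(k)}\,\big(R(f-T_k)\big)^p .
\end{equation}
Integrating term by term and using \eqref{CH}, we get
$\|C\|_p^p\le p\,2^p(1+K_p)^p\,\sigma(\varphi)$.

Fix $n\ge0$ and put $u=1/E_n(f)\ge1$. If $k\le u$, then $E_n(f)\le1/k$, so
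$\deg T_k\le n$. Thus $S_nT_k=T_k$, and therefore $|f-S_nf|\le R(f-T_k)$. Also
$\varphi(k)\le\varphi(u)$. Keeping only these terms of \eqref{C}, we obtain
\[
 C^p\ \ge\ \frac{|f-S_nf|^p}{\varphi(u)}\;2^p\sum_{1\le k\le u}p\,k^{p-1}
 \ \ge\ \frac{|f-S_nf|^p}{\varphi(u)}\,\big(2\lfloor u\rfloor\big)^p
 \ \ge\ \frac{|f-S_nf|^p}{\varphi(u)}\,u^p .
\]
This is \eqref{main}. \qed

\begin{remark}\label{r1}
For $\varphi(t)=t^p$ the right side of \eqref{main} is $C(x)E_0(f)$. So
Theorem~\ref{t1} gives $\|Rf\|_p\le c_p\|f\|_p$ whenever $f$ is not a
polynomial. The bound extends to a polynomial $f$ by writing $f=(f+h)-h$, where
$h$ is a non-polynomial of arbitrarily small norm. Thus Theorem~\ref{t1}
contains \eqref{CH}, and any proof of it must quote or reprove that inequality.
\end{remark}

\section{Proof of Theorem~\ref{t3}}

Here and in the next section we use the bound for a geometric sum,
\begin{equation}\label{geom}
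 \Big|\sum_{j=a+1}^{a+m}e^{ijt}\Big|\le w_m(t):=\min\Big(m,\frac{\pi}{|t|}\Big)
 \qquad(a\in\mathbb Z,\ m\ge1,\ |t|\le\pi).
\end{equation}
Direct integration gives
\begin{equation}\label{norms}
 \|w_m\|_1=2\pi(1+\ln m),\qquad
 \|w_m\|_p\le A\,m^{1-1/p},\quad\text{where }
 A=\Big(\frac{2\pi p}{p-1}\Big)^{1/p}.
\end{equation}

We also need Jackson's inequality on $\T^2$: there are trigonometric
polynomials $U_k$, of degree at most $k$ in each variable, such that
\begin{equation}\label{J}
 \|f-U_k\|_p\le c\,\omega(f,1/k)
\end{equation}
with an absolute constant $c$. To recall the proof, let $J_k$ be the Jackson
kernel \cite[Ch.~7]{DL}. It is a non-negative polynomial of degree at most $k$
with $\int_{-\pi}^{\pi}J_k=1$ and $\int_{-\pi}^{\pi}|t|J_k(t)\,dt=O(1/k)$. Take
$U_k=f*(J_k\otimes J_k)$ and use $\omega(f,\delta)\le(1+k\delta)\,\omega(f,1/k)$.

\medskip\noindent\emph{A maximal estimate.}
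For $g\in L^p(\T^2)$ and $k\ge2$ put
\[
 R_kg=\sup\big\{|g-S_{n_1,n_2}g|:\ \min(n_1,n_2)\le k^2\big\}.
\]
Let $g^*$ be the result of applying $S^*$ to $g$ in the second variable. By
\eqref{CH} and Fubini's theorem, $\|g^*\|_p\le K_p\|g\|_p$. If $n_1\le k^2$,
then \eqref{geom} bounds the Dirichlet kernel in the first variable by
$w_{2k^2+1}$. So, for every $n_2$,
\[
 |S_{n_1,n_2}g(x,y)|\le\frac1{2\pi}\int_{-\pi}^{\pi}w_{2k^2+1}(t)\,g^*(x-t,y)\,dt .
\]
The right side does not depend on $n_1$ or $n_2$. The case $n_2\le k^2$ is
symmetric. Minkowski's inequality and \eqref{norms} now give
\begin{equation}\label{Rk}
 \|R_kg\|_p\le c_p\,(\ln k)\,\|g\|_p .
\end{equation}

\noindent\emph{The series.}
By \eqref{Rk}, \eqref{J} and \eqref{dini}, the series
\[
 \sum_{k=2}^\infty\frac{\big(R_k(f-U_k)\big)^p}{k\ln k}
\]
has a finite integral, so it converges almost everywhere. Let
$m=\min(n_1,n_2)\ge4$. If $\sqrt m\le k\le m$, then $S_{n_1,n_2}U_k=U_k$ and
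$m\le k^2$, so $|f-S_{n_1,n_2}f|\le R_k(f-U_k)$. Hence
\[
 |f-S_{n_1,n_2}f|^p\sum_{\sqrt m\le k\le m}\frac1{k\ln k}
 \ \le\ \sum_{k\ge\sqrt m}\frac{\big(R_k(f-U_k)\big)^p}{k\ln k}.
\]
As $m\to\infty$, the sum on the left tends to $\ln2$, and the right side tends
to zero almost everywhere. \qed

\section{Proof of Theorem~\ref{t2}}

By scaling we may assume $\varepsilon_0=1$. For $k\ge1$ put
\[
 B_k=\{n\ge0:\ 2^{-k}<\varepsilon_n\le2^{1-k}\},\qquad b_k=\#B_k,\qquad
 \varphi_k=\varphi(2^k).
\]
The sets $B_k$ are consecutive finite intervals of integers, possibly empty,
and they partition $\{0,1,2,\dots\}$.

\medskip\noindent\emph{Step 1: the parameters.}
The points $y_n=\log_2(1/\varepsilon_n)$ cut $[k-1,k]$ into at most $b_k+1$
pieces. By Cauchy--Schwarz, the squared lengths of these pieces add up to at
least $1/(b_k+1)$. Taken over all $k$, the pieces subdivide the intervals
$[y_n,y_{n+1}]$. Hence, by \eqref{slow},
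\begin{equation}\label{b}
 \sum_k\frac1{b_k+1}\le\sum_n(y_{n+1}-y_n)^2<\infty .
\end{equation}

Since $\sigma(\varphi)=\infty$, Cauchy's condensation test gives
$s_k:=\sum_{j=1}^k1/\varphi_j\to\infty$. The series $\sum1/(s_k\varphi_k)$ also
diverges (Abel--Dini), because its sum over $l<k\le N$ is at least $1-s_l/s_N$.
Put $m_k=\lceil s_k\varphi_k\rceil$. Since $s_k\varphi_k\ge1$, we have
$m_k\le2s_k\varphi_k$, and so $\sum1/m_k=\infty$.

Let $\Lambda=\{k:m_k<b_k\}$. For $k\notin\Lambda$ we have $1/m_k\le2/(b_k+1)$.
By \eqref{b}, therefore, $\sum_{k\in\Lambda}1/m_k=\infty$. Consequently the
intervals
\[
 I_k=\Big[x_k-\frac1{m_k},\,x_k\Big],\qquad
 x_k=\sum_{j\in\Lambda,\ j\le k}\frac1{m_j}\qquad(k\in\Lambda),
\]
cover $[0,\infty)$. Modulo $2\pi$, every point lies in infinitely many of them.

\medskip\noindent\emph{Step 2: a complex example.}
For $k\in\Lambda$ let $a_k=\min B_k$, so that $a_k,\dots,a_k+m_k\in B_k$. Define
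\[
 P_k(x)=m_k^{1/p-1}\sum_{j=1}^{m_k}e^{i(a_k+j)(x-x_k)},\qquad
 G=\sum_{k\in\Lambda}2^{-k}P_k .
\]
By \eqref{geom} and \eqref{norms}, $\|P_k\|_p\le A$, so the series converges in
$L^p$. Fix an everywhere finite representative of $G$. If $n\in B_l$, the terms
with $k<l$ have degree at most $n$. Allowing complex polynomials in the
definition of $E_n(G)$, we get
\[
 E_n(G)\le A\sum_{k\ge l}2^{-k}\le2A\,\varepsilon_n .
\]

The frequencies of $P_k$ lie in $B_k$, and the sets $B_k$ are disjoint. Hence
\[
 S_{a_k+m_k}G-S_{a_k}G=2^{-k}P_k .
\]
Let $x\in I_k$. Then $\cos j(x-x_k)\ge\cos1>1/2$ for $1\le j\le m_k$, and so
$|P_k(x)|\ge m_k^{1/p}/2$. It follows that
$|G(x)-S_nG(x)|\ge2^{-k-2}m_k^{1/p}$ for at least one
$n\in\{a_k,\,a_k+m_k\}$. This $n$ lies in $B_k$, so
\[
 \frac{|G(x)-S_nG(x)|}{\varepsilon_n\,\varphi(1/\varepsilon_n)^{1/p}}
 \ \ge\ \frac{2^{-k-2}\,m_k^{1/p}}{2^{1-k}\,\varphi_k^{1/p}}
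 \ \ge\ \frac{s_k^{1/p}}8 .
\]
Every $x\in\T$ lies in infinitely many $I_k$ modulo $2\pi$, and $s_k\to\infty$.
Thus $G$ satisfies \eqref{blow} at every point.

\medskip\noindent\emph{Step 3: a real example.}
For $0\le\tau\le1$ put
\[
 F_\tau=\frac{\tau\operatorname{Re}G+(1-\tau)\operatorname{Im}G}{2A}.
\]
Taking the same combination of a best approximation to $G$ shows that
$E_n(F_\tau)\le\varepsilon_n$. Let $Z_\tau$ be the measurable set on which
\eqref{blow} fails for $F_\tau$. If $\tau\ne\tau'$, then $G$ is a complex linear
combination of $F_\tau$ and $F_{\tau'}$, so $Z_\tau\cap Z_{\tau'}=\emptyset$ by
Step~2. Uncountably many disjoint measurable subsets of $\T$ cannot all have
positive measure. Choose $\tau$ for which $Z_\tau$ is null, and take
$F=F_\tau$. \qed

\begin{remark}
Theorem~\ref{t2} covers $\varepsilon_n=\exp(-n^\alpha)$ for $0<\alpha<1/2$,
which \cite[Theorem 2]{M} does not. Its conclusion fails for $\alpha=1/2$ and
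$\varphi(t)=1+\ln t$, although $\sigma(\varphi)=\infty$.

Indeed, let $E_n(F)\le e^{-\sqrt n}$ and $j^2\le a<b\le(j+1)^2$. The operator
$S_b-S_a$ annihilates polynomials of degree at most $a$. By \eqref{geom} and
\eqref{norms}, its kernel has norm at most $c_p(b-a)^{1/p}$ in $L^{p/(p-1)}$.
H\"older's inequality gives $\|S_bF-S_aF\|_\infty\le c_p(j+1)^{1/p}e^{-j}$.
Summing over $j\ge\lfloor\sqrt n\rfloor$, we find that almost everywhere
\[
 |F-S_nF|\le c_p(1+\sqrt n)^{1/p}e^{-\sqrt n}
 =c_p\,\varepsilon_n\,\varphi(1/\varepsilon_n)^{1/p}.
\]
\end{remark}

\end{document}
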